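# Complex Hessian equations with mass on $m$-polar sets: existence and an obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu solved $(dd^cu)^m\wedge\beta^{n-m}=\mu$ in the Cegrell class $\mathcal F_m$ for finite measures $\mu$ that do not charge $m$-polar sets. We solve it for measures with an arbitrary polar part on a set that is small in an explicit metric sense, without assuming a subsolution. We also show that for every $m\ge2$ some compactly supported measures admit no solution. The size condition is sharp for $m=2$ in every dimension.

## 1. Introduction

Let $2\le m\le n$ and let $\Omega\subset\mathbb C^n$ be a bounded $m$-hyperconvex domain. Put $\beta=dd^c|z|^2$ and $H(u)=(dd^cu)^m\wedge\beta^{n-m}$. We write $m$-sh for $m$-subharmonic and use the following classes.

- $\mathcal E^0_m$ consists of the bounded $m$-sh functions that tend to $0$ at $\partial\Omega$ and have finite Hessian mass.
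- $\mathcal F_m$ consists of decreasing limits of sequences in $\mathcal E_m^0$ with bounded masses.
- $\mathcal E_m$ consists of the non-positive $m$-sh functions that agree locally with functions in $\mathcal F_m$.

Every finite positive measure splits uniquely as $\mu=\mu_r+\mu_s$, where $\mu_r$ vanishes on $m$-polar sets and $\mu_s$ is carried by one.

### Previous results

Lu [Lu, Theorem 2] proved that $H(u)=\mu$ has a solution in $\mathcal F_m$ if $\mu$ is finite and $\mu_s=0$. The case $m=n$ is due to Cegrell [Ce]. Lu's finite-energy theorem [Lu, Theorem 1] also concerns only measures that vanish on $m$-polar sets.

For $\mu_s\neq0$, the best general result I know is the subsolution theorem: a measure dominated by a Hessian measure is a Hessian measure. It is due to Åhag–Cegrell–Czyż–Phạm [ACCP] for $m=n$ and to Hung–Phu [HP] in general; see also [EG]. It leaves open which measures have subsolutions. These were known for atomic measures and for special non-atomic constructions, such as products [ACCP, ACP]. Superposing pluricomplex Green functions against an atomless measure creates no polar mass [AAE]. The recent papers [ACLR, DP] treat comparison and uniqueness for such data.

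In the negative direction, for $m=n$, Åhag–Cegrell–Phạm [ACP, Theorem 5.1] showed that a non-pluripolar measure on a coordinate subspace has no solution *that is rotation invariant in the normal variables*. Solvability for measures on analytic sets is part of Problem 1 in [AIM]. To my knowledge, no compactly supported measure was known to have no solution at all.

### New results

A Borel set in $\mathbb C^n$ has *zero logarithmic capacity* if it carries no compactly supported probability measure $\lambda$ with $\iint\log\frac1{|x-y|}\,d\lambda\,d\lambda<\infty$.

**Theorem A.** *Let $\mu$ be a finite positive measure on $\Omega$. Suppose that $\mu_s$ is carried by a Borel set which has*

1. *packing dimension less than $\dfrac{2(n-m)}{(m-1)^2}$, if $m<n$;*
2. *zero logarithmic capacity, if $m=n$.*

*Then $\mu=H(u)$ for some $u\in\mathcal F_m(\Omega)$.*

The case $\mu_s=0$ is Lu's existence theorem. Uniqueness cannot be expected, since it fails for a Dirac mass when $m=n$.

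**Theorem B.** *Let $g\le0$, $g\not\equiv-\infty$, be $m$-sh on $\Omega$, and let $\varphi$ be bounded and $m$-sh. For every $u\in\mathcal E_m(\Omega)$, the $m$-polar part of $H(u)$ is singular with respect to*
$$\tau=dd^cg\wedge(dd^c\varphi)^{m-1}\wedge\beta^{n-m}.$$

**Corollary C.**

(a) *The volume measure on a nonempty open piece of a complex hyperplane in $\Omega$ is not $H(u)$ for any $u\in\mathcal E_m(\Omega)$.*

(b) *The same holds for some probability measure on a compact subset of $\Omega$ of packing dimension $2(n-m)$.*

(c) *If $m=n$, $u\in\mathcal E_n(\Omega)$ and $P$ is a complex hyperplane, then $1_P(dd^cu)^n$ is carried by a pluripolar subset of $P$.*

(d) *If $m=n=2$, a finite measure on $\Omega$ carried by a complex line is $(dd^cu)^2$ for some $u\in\mathcal F_2(\Omega)$ if and only if it is carried by a set of zero logarithmic capacity.*

Part (c) removes the symmetry assumption from [ACP, Theorem 5.1] in codimension one. By (b) and (d), Theorem A is sharp for $m=2$; when $n>2$ it already fails at the endpoint dimension $2(n-2)$. I do not claim sharpness for $m\ge3$. In particular, for $2<m<n$ the dimensions from $2(n-m)/(m-1)^2$ up to $2(n-m)$ remain undecided.

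## 2. Tools

We use the following known facts.

**(F1)** [Lu, §§2–3; HP]. The classes $\mathcal E^0_m$ and $\mathcal F_m$ are convex cones, and each contains all non-positive $m$-sh majorants of its elements. Every non-positive $m$-sh function is a decreasing limit of functions in $\mathcal E^0_m$. Mixed Hessian products of functions in $\mathcal F_m$ are finite positive measures. They are continuous along decreasing sequences and allow integration by parts. Products of bounded functions do not charge $m$-polar sets.

If $u\le v$ in $\mathcal F_m$, $h\in\mathcal E_m^0$, and $T=dd^cu_2\wedge\dots\wedge dd^cu_m\wedge\beta^{n-m}$ with $u_i\in\mathcal F_m$, then integration by parts gives
$$\int(-h)\,dd^cv\wedge T\le\int(-h)\,dd^cu\wedge T.\tag{2.1}$$
By iteration and monotone convergence,
$$\int(-g)H(v)\le\int(-g)H(u)\qquad\text{for every $m$-sh }g\le0.\tag{2.2}$$

**(F2)** [Ce, Theorem 5.5; HP]. For $u_i\in\mathcal F_m$ and $h\in\mathcal E_m^0$,
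$$\int(-h)\,dd^cu_1\wedge\dots\wedge dd^cu_m\wedge\beta^{n-m}\le\prod_i\Big(\int(-h)H(u_i)\Big)^{1/m}.$$
Letting $h\downarrow-1$ shows that $u\mapsto (H(u)(\Omega))^{1/m}$ is subadditive.

**(F3)** [HP; see also ACLR, §2]. On $\{u>-t\}$, a factor $u\in\mathcal E_m$ of a mixed product may be replaced by $\max(u,-t)$. Hence the $m$-polar part of $H(u)$ is $1_{\{u=-\infty\}}H(u)$.

**(F4)** [Lu, §2]. For compact $F\subset\Omega$, the regularized relative extremal function $h_F$ belongs to $\mathcal E^0_m$. The measure $H(h_F)$ is carried by $F\cap\{h_F=-1\}$, and its mass is
$$\operatorname{Cap}(F)=\sup\{H(v)(F): v\ m\text{-sh},\ -1\le v\le0\}.$$

**(F5)** Subsolution theorem [ACCP, HP]. If $v\in\mathcal E_m$ and $0\le\mu\le H(v)$, then $\mu=H(u)$ for some $u\in\mathcal E_m$ with $u\ge v$. In particular, $u\in\mathcal F_m$ if $v\in\mathcal F_m$.

Since $H(u)=\lim_{t\to\infty}H(\max(u,-t))$, the operator is local. The same limit shows that if $\chi$ is a test function and $u$ is bounded near $\operatorname{supp}d\chi$, then
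$$\int\chi H(u)=\int u\,dd^c\chi\wedge(dd^cu)^{m-1}\wedge\beta^{n-m}.\tag{2.3}$$

Fix a ball $B_0\Subset\Omega$ and $\psi_0\in\mathcal E^0_m$ with $H(\psi_0)=1_{B_0}\beta^n$ [Lu, Lemma 5.1]. Let $\mathcal R=H(\mathcal F_m(\Omega))$.

**Lemma 2.1.**

(a) *If $\mu_j\in\mathcal R$ and $\sum\mu_j(\Omega)<\infty$, then $\sum\mu_j\in\mathcal R$.*

(b) *If $\mu$ is finite, $1_{A_j}\mu\in\mathcal R$ and $\mu(\Omega\setminus A_j)\to0$, then $\mu\in\mathcal R$.*

(c) *Let $D\Subset\Omega$ be open. If $u$ is $m$-sh near $\overline\Omega$ and bounded near $\partial D$, then $H(u)$ is defined on $D$ and $1_DH(u)\in\mathcal R$.*

*Proof.* (a) Finite sums lie in $\mathcal R$ by (F5), because $H(u+v)\ge H(u)+H(v)$. After grouping terms, we may assume $\mu_j=H(u_j)$ with $\mu_j(\Omega)\le2^{-jm}$ for $j\ge2$. By (F2), the sums $w_N=u_1+\dots+u_N$ have bounded masses. Integration by parts and (F2) also bound $\int(-w_N)H(\psi_0)$. Thus $w=\lim w_N\not\equiv-\infty$.

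Take $g_N\in\mathcal E^0_m$ decreasing to $w$. The functions $\max(g_N,w_N)\in\mathcal E_m^0$ decrease to $w$ and have bounded masses by (2.2). Hence $w\in\mathcal F_m$ and $H(w)\ge\sum\mu_j$. Apply (F5).

(b) Make the $A_j$ disjoint and use (F5) and (a).

(c) We may assume $u\le-1$ on $\Omega$. Choose $A$ with $A\psi_0\le u$ near $\partial D$. Let $\tilde u=u$ on $D$ and $\tilde u=\max(u,A\psi_0)$ elsewhere. This function is $m$-sh and equals $A\psi_0$ outside a compact set. For large $j$, the function $\max(\tilde u,-j)$ has the same total mass as $A\psi_0$, by (2.3). Hence $\tilde u\in\mathcal F_m$, and (F5) applies. ∎

**Reduction of Theorem A.** By Lu's theorem, $\mu_r\in\mathcal R$. A set of packing dimension less than $d_0$ is covered by countably many compact sets of upper box dimension less than $d_0$. By inner regularity and Lemma 2.1, it therefore suffices to treat a probability measure $\mu$ on a compact set $K\subset\Omega$ such that:

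- if $m<n$, the upper box dimension of $K$ is less than $2(n-m)/(m-1)^2$;
- if $m=n$, $K$ has zero logarithmic capacity.

We may also assume that $K$ is totally disconnected. To arrange this, remove a countable dense family of $\mu$-null real hyperplanes in each coordinate direction, and use inner regularity again. Finally, after a dilation, assume $\Omega\subset B(0,1/2)$.

## 3. Proof of Theorem A for $m<n$

The operator $H$ is not continuous for $L^1$ convergence. We will show that solutions with mollified data nevertheless converge locally uniformly off $K$, along a subsequence. The barriers are Riesz potentials that need not be $m$-sh, but whose Hessians lie in a larger cone on which the operator is still elliptic.

Put $\kappa=2(n-m)$ and $\mathbb B=B(0,4)$. Let $\mathcal Lu=(u_{j\bar k})$, and let $\sigma_k$ be the $k$-th elementary symmetric function of the eigenvalues. For smooth $u$ we have $H(u)=c_{n,m}\sigma_m(\mathcal Lu)\,dV$.

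### 3.1. The cone and the kernels

Let $\Gamma_k$ be the cone of Hermitian forms with $\sigma_1,\dots,\sigma_k\ge0$. By Gårding's theory [Ga], it is convex, and mixed $\sigma_k$-products of its elements are non-negative. Define
$$\Gamma'=\{Q:\ Q|_P\in\Gamma_{m-1}\text{ for every complex hyperplane }P\subset\mathbb C^n\}.$$
This is a closed convex cone. For a unit linear form $\xi$,
$$\sigma_j(Q+t\,\xi\otimes\bar\xi)=\sigma_j(Q)+t\,\sigma_{j-1}(Q|_{\ker\xi}).\tag{3.1}$$
Letting $t\to\infty$ gives $\Gamma_m\subset\Gamma'$. Summing $\sigma_j(Q|_P)$ over the coordinate hyperplanes of an eigenbasis gives $\Gamma'\subset\Gamma_{m-1}$. Adding rank-one forms one at a time in (3.1), we obtain, for $a>0$,
$$Q-aI\in\Gamma',\ \ N\ge0\quad\Longrightarrow\quad\sigma_m(Q+N)\ge\sigma_m(Q)+a^{m-1}\operatorname{tr}N.\tag{3.2}$$

For $p,\rho>0$ let $k_{p,\rho}(x)=-R^{-p/2}$, where $R=|x|^2+\rho^2$. In a unitary basis depending only on $x$,
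$$\mathcal Lk_{p,\rho}=\tfrac p2R^{-1-p/2}\operatorname{diag}\big(1-(1+\tfrac p2)\theta,\,1,\dots,1\big),\qquad\theta=|x|^2/R.\tag{3.3}$$
On $\mathbb C^l$, the form $\operatorname{diag}(1-b,1,\dots,1)$ belongs to $\Gamma_j$ exactly when $b\le l/j$. Consequently $k_{p,\rho}$ is $m$-sh if $p\le\kappa/m$, and
$$\mathcal Lk_{p,\rho}-c_pR^{-1-p/2}I\in\Gamma'\quad\text{for some }c_p>0,\qquad\text{if }p<\kappa/(m-1).\tag{3.4}$$

### 3.2. Two estimates

The first estimate uses the sliding-paraboloid form of the Alexandrov–Bakelman–Pucci argument, as in [Sa]. Its constant does not depend on $v$.

**Lemma 3.1.** *Let $u,v,\Psi$ be $C^2$ on the closure of $B=B(x_0,\rho)$, with $u,v$ $m$-sh. Suppose that for some $a>0$ and $\Lambda\ge1$,*
$$\mathcal L\Psi-aI\in\Gamma',\qquad\|\mathcal L\Psi\|\le\Lambda a,\qquad\sigma_m(\mathcal Lu)\le\Lambda a^m\quad\text{on }B.$$
*If $w=u-v-\Psi$ attains its minimum over $\overline B$ at $x_0$, then*
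$$|\{x\in B:w(x)\le w(x_0)+a\rho^2\}|\ge c(n,m,\Lambda)\,\rho^{2n}.$$

*Proof.* Let $S$ be the set of points of $B$ where $w\le w(x_0)+a\rho^2$ and the real Hessian satisfies $D^2w+aI\ge0$. For $|y-x_0|<\rho/2$, let $x$ minimize $w+\frac a2|\cdot-y|^2$ on $\overline B$. Comparison with $x_0$ gives $|x-y|\le|x_0-y|$ and $w(x)\le w(x_0)+a\rho^2$. Thus $x$ is interior, $x\in S$, and $y=x+\nabla w(x)/a$. So the image of $S$ under $\mathrm{id}+\nabla w/a$ contains $B(x_0,\rho/2)$.

On $S$, put $N=\mathcal Lw+\frac a2I\ge0$ and $Q=\mathcal L\Psi-\frac a2I$. Then $\mathcal Lu=\mathcal Lv+Q+N$ and $Q+N\in\Gamma'\subset\Gamma_{m-1}$. If $\sigma_m(Q+N)\ge0$, then $Q+N\in\Gamma_m$, and so $\sigma_m(Q+N)\le\sigma_m(\mathcal Lu)$. In either case $\sigma_m(Q+N)\le\Lambda a^m$.

Now (3.2), with $a/2$ in place of $a$, gives $\operatorname{tr}N\le Ca$. The non-negative matrix $D^2w+aI$ has trace $4\operatorname{tr}N$. Hence the Jacobian of $\mathrm{id}+\nabla w/a$ is bounded on $S$, and the area formula finishes the proof. ∎

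The second estimate extends the convexity behind Cegrell's inequality (F2) to weights with Hessian in $\Gamma'$.

**Lemma 3.2.** *Let $\kappa/m<s<\kappa/(m-1)$. Let $L\subset\mathbb B$ be compact and put $\rho_L=\frac12\operatorname{dist}(L,\partial\mathbb B)$. There is a constant $C$ such that*
$$\Big(\rho^{-2n}\int_{B(x,\rho)}|u|\,dV\Big)^m\le C\rho^{s-\kappa}\int_{\mathbb B}|k_{s,\rho}(\cdot-x)|\,H(u)$$
*for all $x\in L$, all $0<\rho\le\rho_L$, and all $m$-sh $u\in C^\infty(\overline{\mathbb B})$ vanishing on $\partial\mathbb B$.*

*Proof.* Put $t=(\kappa-s)/(m-1)\in(0,\kappa/m)$. Let $U$ be the $\rho_L$-neighbourhood of $L$. Take $\chi\in C_c^\infty(\mathbb B)$ with $0\le\chi\le1$ and $\chi=1$ on $U$. Define
$$\phi(y)=\chi(y)k_{s,\rho}(y-x)+A(|y|^2-16),\qquad v(y)=\chi(y)k_{t,\rho}(y-x)+A(|y|^2-16).$$
For $A$ large, independently of $x$ and $\rho$, both functions have non-negative complex Hessian outside $U$. Hence $\mathcal L\phi\in\Gamma'$ and $v$ is $m$-sh on $\mathbb B$. Both vanish on $\partial\mathbb B$.

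Let $R=|y-x|^2+\rho^2$ and $\theta=|y-x|^2/R$, and centre the kernels at $x$. By (3.3), for $0\le j\le m-1$,
$$dd^ck_{s,\rho}\wedge(dd^ck_{t,\rho})^j\wedge\beta^{n-1-j}=\tfrac s2\big(\tfrac t2\big)^jR^{-e_j}\Big(1-\frac{e_j\theta}n\Big)\beta^n,$$
where $e_j=1+\frac s2+j(1+\frac t2)\le e_{m-1}=n$. All these forms are non-negative, and the last is a positive constant times $\rho^2R^{-n-1}\beta^n$. Therefore
$$\Theta:=dd^c\phi\wedge(dd^cv)^{m-1}\wedge\beta^{n-m}$$
is non-negative on $\mathbb B$ and is at least $c\rho^{-2n}dV$ on $B(x,\rho)$.

Put $\mathcal I(w)=\int(-\phi)H(w)$. Since $|\phi|\le CR^{-s/2}$ and $\|\mathcal Lv\|\le CR^{-1-t/2}$,
$$\mathcal I(v)\le C\int R^{-n-t/2}dV\le C\rho^{-t}.$$

The functional $\mathcal I$ is convex on smooth $m$-sh functions vanishing on $\partial\mathbb B$. Indeed, along a segment $w_\lambda=w_0+\lambda f$ of such functions, integration by parts gives
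$$\frac{d^2}{d\lambda^2}\mathcal I(w_\lambda)=m(m-1)\int df\wedge d^cf\wedge dd^c\phi\wedge(dd^cw_\lambda)^{m-2}\wedge\beta^{n-m}.$$
Where $\partial f\ne0$, the integrand is a positive multiple of a mixed product of $m-1$ elements of $\Gamma_{m-1}$ on $\ker\partial f$. It is therefore non-negative.

Let $X=\int(-u)\Theta$. The tangent inequality at $bv$, for $b\geq0$, reads after integration by parts
$$\mathcal I(u)\ge mb^{m-1}X-(m-1)b^m\mathcal I(v).$$
Taking $b=X/\mathcal I(v)$ gives $X^m\le\mathcal I(v)^{m-1}\mathcal I(u)\le C\rho^{s-\kappa}\mathcal I(u)$. The bounds on $\Theta$ and $\phi$ now give the lemma. ∎

### 3.3. Approximate solutions and barriers

Choose $d$ with $\overline{\dim}_BK<d<\kappa/(m-1)^2$, and define $s$ by
$$ms=\kappa+(m-1)d.\tag{3.5}$$
Then $\kappa/m<s<\kappa/(m-1)$ and $s>d$.

Let $N_j$ be a maximal $2^{-j}$-separated subset of $K$. The measure
$$\nu=\mu+\sum_{j\ge0}2^{-jd}\sum_{y\in N_j}\delta_y$$
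is finite, and $\nu(B(y,\rho))\ge c\rho^d$ for $y\in K$ and $0<\rho\le6$. For $0<r<1$ put
$$\Phi_{p,r}=k_{p,r}*\nu,\qquad J_{p,r}=|\Phi_{p+2,r}|,\qquad\delta(x)=r+\operatorname{dist}(x,K).$$
For fixed $p>0$, the following hold on $\overline{\mathbb B}$, with constants independent of $r$.

- **(P1)** $|\Phi_{p,r}|\ge c\max(1,\delta^{d-p})$ and $|\Phi_{p,r}|\le C\delta^{-p}$. For the bound $c\delta^{d-p}$, integrate over the ball of radius $\delta(x)$ about a nearest point of $K$.
- **(P2)** $\delta^2J_{p,r}\le2|\Phi_{p,r}|$. Both $|\Phi_{p,r}|$ and $J_{p,r}$ vary by a bounded factor on $B(x,\delta(x)/2)$, because $|\cdot-y|+r$ does so for each $y\in K$.
- **(P3)** If $p<\kappa/(m-1)$, then $\mathcal L\Phi_{p,r}-cJ_{p,r}I\in\Gamma'$ and $\|\mathcal L\Phi_{p,r}\|\le CJ_{p,r}$. This follows from (3.3) and (3.4).

Let $\eta_r$ be a standard mollifier supported in $B(0,r)$, and put $f_r=\mu*\eta_r+r$. By Li's theorem on the Dirichlet problem with smooth positive density [Li], there is an $m$-sh $u_r\in C^\infty(\overline{\mathbb B})$ with
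$$H(u_r)=f_r\,dV,\qquad u_r=0\text{ on }\partial\mathbb B.$$

We have
$$f_r\le CJ_{s,r}^m.\tag{3.6}$$
Indeed, if $\mu*\eta_r(x)>0$ then $\delta(x)\le2r$, so $J_{s,r}(x)\ge cr^{d-s-2}$. Also $J_{s,r}(x)\ge cr^{-s-2}\mu(B(x,r))$. Using the first bound $m-1$ times and the second once, (3.5) gives $J_{s,r}(x)^m\ge cr^{-2n}\mu(B(x,r))$. The remaining term $r$ is covered by $J_{s,r}\ge c$.

On $2\le|x|\le4$ we have $f_r\le1$. The comparison principle there gives
$$|u_r(x)|\le C\Big(1+\max_{|y|=2}|u_r(y)|\Big)(16-|x|^2).\tag{3.7}$$

### 3.4. Convergence

**Step 1: $|u_r|\le C|\Phi_{s,r}|$, uniformly in $r$.**

Write $\Phi=\Phi_{s,r}$ and $J=J_{s,r}$. Let $\lambda=\max_{\overline{\mathbb B}}u_r/\Phi$, attained at $x_0$. We may assume $\lambda\ge1$. If $|x_0|\ge2$, then (P1) and (3.7) give $c\lambda\le C\lambda(16-|x_0|^2)$. So $x_0$ lies in a fixed compact set $L\subset\mathbb B$.

The function $u_r-\lambda\Phi$ is non-negative and vanishes at $x_0$. Apply Lemma 3.1 with
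$$v=0,\qquad\Psi=\lambda\Phi,\qquad a=c\lambda J(x_0),\qquad\rho=\varepsilon_0\delta(x_0).$$
Its hypotheses follow from (P2), (P3) and (3.6). By (P2), we can fix $\varepsilon_0\le1/2$ so small that $\rho\le\rho_L$ and $a\rho^2\le\frac\lambda2\min_{\overline B(x_0,\rho)}|\Phi|$. The lemma then gives $|u_r|\ge c\lambda|\Phi(x_0)|$ on a fixed proportion of $B(x_0,\rho)$. By Lemma 3.2,
$$(\lambda|\Phi(x_0)|)^m\le C\rho^{s-\kappa}\int|k_{s,\rho}(y-x_0)|f_r(y)\,dV(y)\le C\delta(x_0)^{s-\kappa}|\Phi(x_0)|.$$
The last inequality uses $r\le\rho/\varepsilon_0$, $\mu\le\nu$ and $s<2n$. Finally, by (P1) and (3.5),
$$\lambda^m\le C\delta(x_0)^{s-\kappa+(m-1)(s-d)}=C.$$

By Step 1, the $u_r$ are bounded in $L^1(\mathbb B)$. Choose $r_j\to0$ such that $u_j:=u_{r_j}$ converges in $L^1_{\rm loc}$ to an $m$-sh function $u$.

**Step 2: $u_j\to u$ locally uniformly on $\mathbb B\setminus K$.**

Fix $p\in(s,\kappa/(m-1))$ and $\varepsilon\in(0,1)$. We claim that
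$$u_j-u_l-\varepsilon\Phi_{p,r_j}\ge-\varepsilon\quad\text{on }\overline{\mathbb B}\tag{3.8}$$
for all large $j,l$.

Suppose the left side has a minimum below $-\varepsilon$, at $x_0$. Since $u_l\le0$, Step 1 and Hölder's inequality give
$$\varepsilon+\varepsilon|\Phi_{p,r_j}(x_0)|\le|u_j(x_0)|\le C|\Phi_{p,r_j}(x_0)|^{s/p}.$$
Thus $|\Phi_{p,r_j}(x_0)|\le C_\varepsilon$, and (P1) gives $\delta(x_0)\ge c_\varepsilon$. By (3.7) and Step 1, also $\operatorname{dist}(x_0,\partial\mathbb B)\ge c_\varepsilon$.

Apply Lemma 3.1 to $u_j$, $u_l$ and $\Psi=\varepsilon\Phi_{p,r_j}$. By (P1)–(P3) and (3.6), we can choose $a,\Lambda,\rho$ independently of $j,l$, with $a\rho^2\le\varepsilon/2$ and $B(x_0,2\rho)\subset\mathbb B$. Since $\Psi\le0$, we obtain $u_j-u_l\le-\varepsilon/2$ on a subset of $B(0,4-\rho)$ of volume at least $c_\varepsilon$. For large $j,l$ this contradicts $L^1_{\rm loc}$ convergence, which proves (3.8).

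The functions $\Phi_{p,r}$ are uniformly bounded on compact subsets of $\mathbb B\setminus K$. Exchanging $j$ and $l$ in (3.8) therefore proves Step 2.

**Step 3: identification of the limit.**

Take an open set $D$ with $K\subset D\Subset\Omega$. By Lemma 2.1(c), $1_DH(u)\in\mathcal R$. Hessian products are continuous under locally uniform convergence [Bl05], so $H(u)=0$ on $D\setminus K$. If $\chi\in C_c^\infty(D)$ is locally constant near $K$, then (2.3) and Step 2 give
$$\int\chi H(u)=\lim_j\int\chi H(u_j)=\int\chi\,d\mu.$$
So $H(u)$ and $\mu$ agree on all clopen subsets of $K$. Since $K$ is totally disconnected, $\mu=1_DH(u)\in\mathcal R$. ∎

## 4. Proof of Theorem A for $m=n$

We place most of $\mu$ on a graph over a planar polar set. We then glue product solutions along locally constant approximations of that graph.

**Step 1: a projection.**

We use the averaging argument from Kaufman's proof of Marstrand's projection theorem. The mean of $|x|/|\langle x,e\rangle|$ over unit vectors $e\in\mathbb C^n$ is finite and independent of $x\ne0$. By Fubini's theorem, there are unitary coordinates $x=(w,z)\in\mathbb C\times\mathbb C^{n-1}$ in which
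$$M:=\iint_{x\ne x'}\frac{|x-x'|}{|w-w'|}\,d\mu(x)\,d\mu(x')<\infty.$$

Let $\pi(w,z)=w$ and $E=\pi(K)$. Any probability measure on $E$ lifts to one on $K$ with no larger logarithmic energy. So $E$ is polar, and hence totally disconnected. By Evans' theorem [Ra], there is a probability measure $\nu_0$ on $E$ whose potential is $-\infty$ at every point of $E$. Put
$$\nu=\tfrac12(\pi_*\mu+\nu_0),\qquad\phi(w)=\tfrac18\int\log|w-\zeta|\,d\nu(\zeta).$$
Then $e^\phi$ is continuous and $\{\phi=-\infty\}=E$. Let $O_0=\mathbb C$, and let $O_j=\{\phi<-j\}$ for $j\ge1$.

**Step 2: locally constant approximations.**

We claim that there are locally constant maps $q_j:O_j\to\mathbb C^{n-1}$, with $q_0=0$, such that
$$\int|z-q_j(w)|\,d\mu\le Ce^{-4j}.\tag{4.1}$$

Fix $j\ge1$ and put $R=e^{1-8j}$. We follow the proof of Cartan's lemma. If $\nu(B(w,r))\le r/R$ for all $r>0$, then $8\phi(w)\ge\log R-1=-8j$. Hence every point of $O_j$ is the centre of a disc $B$ of radius less than $R\,\nu(B)$. By the $5r$-covering lemma, $O_j$ is covered by open discs whose radii sum to at most $5R$. The components $V_i$ of their union satisfy $\sum_i\operatorname{diam}V_i\le10R$.

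Let $\mu_i$ be the restriction of $\mu$ to $\pi^{-1}V_i$, and let $a_i$ be its mass. Let $M_i$ be the contribution of $\mu_i\otimes\mu_i$ to $M$. Since $\operatorname{diam}K\le1$,
$$\iint|x-x'|\,d\mu_i\,d\mu_i\le\min(M_i\operatorname{diam}V_i,\ a_i^2)\le a_i(M_i\operatorname{diam}V_i)^{1/2}.$$
So there is $z_i$ with $\int|z-z_i|\,d\mu_i\le(M_i\operatorname{diam}V_i)^{1/2}$. Put $q_j=z_i$ on $O_j\cap V_i$. The Cauchy–Schwarz inequality gives (4.1).

Fix $L\ge1$. Put $p_0=0$, and define inductively on $O_j$
$$p_j(w)=\begin{cases}q_j(w)&\text{if }|q_j(w)-p_{j-1}(w)|\le Le^{-2j},\\ p_{j-1}(w)&\text{otherwise.}\end{cases}$$
The maps $p_j$ are locally constant and satisfy $|p_j-p_{j-1}|\le Le^{-2j}$. On $E$ they converge uniformly to a continuous map $p$. Let $G$ be its graph.

By (4.1), the function $N(w,z)=\sum_{j\ge0}e^{2j}|z-q_j(w)|$ is $\mu$-integrable. If $(w,z)\in K$ and $N(w,z)\le L/e^2$, then $p_j(w)=q_j(w)$ for all $j$, and so $p(w)=z$. Therefore
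$$\mu(K\setminus G)\le C/L.\tag{4.2}$$

**Step 3: gluing.**

Let $A=300L$. On $O_j\times\mathbb C^{n-1}$ define the plurisubharmonic function
$$g_j=\max\Big(\phi(w),\ \log\frac{|z-p_j(w)|}A\Big).$$
Błocki's product formula [Bl00], in the form of [ACP, Lemma 3.1], says the following. If two Cegrell-class functions of separate variables have Monge–Ampère measures carried by their $-\infty$ sets, then the measure of their maximum is the product measure. Since $p_j$ is locally constant, this gives
$$(dd^cg_j)^n=c_n\,(\mathrm{id},p_j)_*\nu,\qquad c_n>0.\tag{4.3}$$

For $j\ge1$ put $\gamma_j=2^{-j-1}$. On $O_j\times\mathbb C^{n-1}$,
$$|e^{g_j}-e^{g_{j-1}}|\le e^{-2j}/300\le\tfrac1{16}\gamma_je^{-j-2}.$$
Hence
$$|g_j-g_{j-1}|\le\gamma_j/8\qquad\text{wherever }\max(g_{j-1},g_j)\ge-j-2.\tag{4.4}$$
The bounded open sets $D_j=\{g_{j-1}<-j\}\subset O_j\times\mathbb C^{n-1}$ therefore satisfy $\overline{D_{j+1}}\subset D_j$. Moreover, $g_{j-1}=-j$ on $\partial D_j$, and $\bigcap_jD_j=G$.

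Define affine functions by
$$\ell_0(t)=t,\qquad\ell_j(t)=\ell_{j-1}(t)-\gamma_j\big(t+j+\tfrac12\big).$$
Their slopes $b_j$ decrease from $1$ to $1/2$, and $\ell_j(t)\le t/2$ for $t\le0$. The functions $h_j=\ell_j\circ g_j$ are plurisubharmonic, and
$$h_j-h_{j-1}=b_{j-1}(g_j-g_{j-1})-\gamma_j\big(g_j+j+\tfrac12\big).$$
By (4.4), $h_j<h_{j-1}$ at points of $D_j$ near $\partial D_j$, while $h_j>h_{j-1}$ near $\partial D_{j+1}$. Set
$$u=\begin{cases}h_0&\text{outside }D_1,\\ \max(h_{j-1},h_j)&\text{on }D_j\setminus D_{j+1},\\ -\infty&\text{on }G.\end{cases}$$
Then $u=h_j$ in a full neighbourhood of $\partial D_{j+1}$, for each $j\geq 0$. Thus $u$ is continuous and plurisubharmonic off $G$. Also $u\le(1-j)/2$ on $D_j$, so $u$ tends to $-\infty$ at $G$. Hence $u$ is plurisubharmonic on $\mathbb C^n$. It is locally bounded off the compact set $G$, so $(dd^cu)^n$ is defined.

**Step 4: the mass on $G$.**

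Let $V\subset\mathbb C$ be a bounded open set with $\partial V\cap E=\emptyset$. For large $j$, the boundary of $W_j=D_{j+1}\cap\pi^{-1}V$ lies in $\partial D_{j+1}$, and $u=h_j$ near it. By (2.3) and (4.3),
$$\int_{W_j}(dd^cu)^n=\int_{W_j}(dd^ch_j)^n=b_j^nc_n\nu(V).$$
Let $j\to\infty$. Since $E$ is totally disconnected, we obtain $\pi_*(1_G(dd^cu)^n)=2^{-n}c_n\nu$. The projection is injective on $G$ and $\nu\ge\frac12\pi_*\mu$. Therefore
$$(dd^cu)^n\ge2^{-n-1}c_n1_G\mu.$$

The compact set $G$ is totally disconnected. So there is an open set $D$ with $G\cap K\subset D\Subset\Omega$ and $\partial D\cap G=\emptyset$. Lemma 2.1(c) and (F5) give $1_G\mu\in\mathcal R$. Finally, let $L\to\infty$ and use (4.2) and Lemma 2.1(b). This completes the proof of Theorem A. ∎

## 5. The obstruction

Near any given compact set, a bounded $m$-sh function $\varphi$ agrees, up to a constant, with $\tilde\varphi=\max(\varphi-C,A\psi_0)\in\mathcal E_m^0$ for suitable $C$ and $A$. By (2.2),
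$$\int(-g)H(\tilde\varphi)\le A^m\int_{B_0}(-g)\beta^n<\infty.\tag{5.1}$$
Applied to $\varphi+|z|^2$, this shows that $g$ is locally integrable against the positive current $T=(dd^c\varphi)^{m-1}\wedge\beta^{n-m}$. So $\tau=dd^c(gT)$ is well defined. It is the weak limit of $dd^cg_j\wedge T$ whenever bounded $m$-sh functions $g_j$ decrease to $g$.

### Proof of Theorem B

Suppose the conclusion fails. Then there is a nonzero measure $\mu$, carried by an $m$-polar set, with $\mu\le\tau$ and $\mu\le H(u)$. We may take its support to be compact and so small that $u$ agrees near it with a function in $\mathcal F_m$. By (F5), after changing $u$, we may assume
$$u\in\mathcal F_m,\qquad H(u)=\mu.$$
By (F3), $\mu$ is carried by $\{u=-\infty\}$.

Put $a=\mu(\Omega)>0$. Choose a compact neighbourhood $L\subset\Omega$ of $\operatorname{supp}\mu$, and $h\in\mathcal E_m^0$ with $h\le-1$ on $L$. Replace $\varphi$ by a function $\tilde\varphi$ as above, chosen for $L$. This preserves $\mu\le\tau$.

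**Step 1: a trace inequality.** For every $w\in\mathcal E^0_m$,
$$\int(-w)\,d\mu\le C\Big(\int(-g)H(w)\Big)^{1/m}.\tag{5.2}$$
To see this, take $g_j\in\mathcal E_m^0$ decreasing to $g$. Since $-w$ is non-negative and lower semicontinuous,
$$\int(-w)\,d\tau\le\liminf_j\int(-w)\,dd^cg_j\wedge T=\liminf_j\int(-g_j)\,dd^cw\wedge T.$$
Now apply (F2) and (5.1).

**Step 2: a cutoff with little mass.** Let $v_\alpha=\max(u,\alpha g)\in\mathcal F_m$ for $\alpha>0$. A cutoff of this kind is also used in [ACP, §5]. Put $\vartheta=dd^ch\wedge(dd^cu)^{m-1}\wedge\beta^{n-m}$. Then
$$\int(-u)\,d\vartheta=\int(-h)\,d\mu<\infty.$$
So $\vartheta$ does not charge $\{u=-\infty\}$, and by (F3) it charges no $m$-polar set. By (2.1), integration by parts and dominated convergence,
$$\int(-h)H(v_\alpha)\le\int(-v_\alpha)\,d\vartheta\longrightarrow0\qquad(\alpha\to0).$$
Fix $\alpha$ so that $v=v_\alpha$ satisfies $\int(-h)H(v)\le a/4$.

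**Step 3: a test function.** Let $u_t=\max(u,-t)$. If $F\subset L\cap\{v\le-t\}$ is compact, then $v\le th_F$. By (F4) and (2.2),
$$H(u_t)(F)\le t^m\operatorname{Cap}(F)\le\int(-h)H(th_F)\le\int(-h)H(v)\le a/4.$$
By (F3), $H(u_t)$ is carried by $\{u\le-t\}$. It converges weakly to $\mu$, so $H(u_t)(L)>3a/4$ for large $t$. Hence, for every large $t$, there is a compact set
$$F\subset L\cap\{u\le-t\}\cap\{\alpha g>-t\}$$
with $t^m\operatorname{Cap}(F)\ge H(u_t)(F)\ge a/2$.

Put $w=th_F$. Then $w\ge u$, so the mass of $H(w)$ lies between $a/2$ and $a$. This measure is carried by $F\cap\{w=-t\}$, where $-g<t/\alpha$. By (2.2) and (5.2),
$$\frac{at}2\le\int(-w)H(w)\le\int(-w)\,d\mu\le C\Big(\frac{at}\alpha\Big)^{1/m}.$$
Since $m\ge2$, this is impossible for large $t$. ∎

### Proof of Corollary C

Take the hyperplane to be $P=\{z_1=0\}$, and let $g=\log|z_1|-C\le0$. The set $P$ is $m$-polar. By Theorem B, no nonzero measure on $P$ that is absolutely continuous with respect to $\tau$ can be dominated by a Hessian measure.

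(a) Take $\varphi=|z|^2$.

(b) Assume $0\in\Omega$. Let $S\subset[0,1]$ be the symmetric Cantor set whose $k$-th stage consists of $2^k$ intervals of length $e^{-k^2}$. It has box dimension zero. Its natural probability measure $\lambda$ gives mass at most $C2^{-k}$ to discs of radius $e^{-k^2}$. Since $\sum k2^{-k}<\infty$, its logarithmic potential $U$ is locally bounded. For $\varphi=U(z_2)+\dots+U(z_m)$ we get
$$\tau=c\,\delta_0\otimes\lambda^{\otimes(m-1)}\otimes dV_{\mathbb C^{n-m}}.$$
Restrict $\tau$ to a small closed ball about $0$ and normalize. The support has packing dimension $2(n-m)$.

(c) Otherwise, a nonzero compactly supported part of $1_P(dd^cu)^n$ vanishes on all pluripolar subsets of $P$. By Cegrell's decomposition theorem [Ce], it equals $f\,(dd^c\varphi)^{n-1}$, with $\varphi$ bounded and plurisubharmonic on a ball of $P$ containing the projection of $\overline\Omega$. Extend $\varphi$ independently of $z_1$. That part is then absolutely continuous with respect to $\tau$, a contradiction.

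(d) Necessity is (c), and sufficiency follows from Theorem A. ∎
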